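# The height of the Superstar model: a phase transition and limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Superstar model of Bhamidi, Steele and Zaman, each new vertex joins a distinguished root with probability $p$ and otherwise follows the preferential attachment rule. We show that the height of this tree has a phase transition at $p_c=0.7215\ldots$. Above $p_c$ the published logarithmic growth constant is incorrect, and the true constant is $1/\log(1/(1-p))$. For every $0<p<1$ we find the $\log\log n$ correction, the exact almost sure fluctuations on that scale, and the asymptotic law of the centered height. This law is a discretized Gumbel law, with a shift that is random precisely when $p<p_c$. We also resolve the critical window, so that the law of the height is determined along every sequence $p=p_n$. All results hold for the linear and uniform attachment variants as well.

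## 1. Long retweet chains and the Superstar model

The aim of this paper is to determine how far from the root the most remote vertex of a Superstar tree lies. Bhamidi, Steele and Zaman [7] introduced this tree to describe retweet networks in which one user is adjacent to a positive fraction of all the others. They proved limit theorems for its degrees, and they stated that its height satisfies

$$
\frac{\text{height}}{\log n}\longrightarrow\frac{1-p}{(2-p)\operatorname{Lam}(1/e)}\qquad\text{a.s., for all }0<p<1, \tag{1.1}
$$

where $\operatorname{Lam}$ is the Lambert function [7, Theorem 2.5].

An example suggests that this cannot be the whole picture. Take $p=0.9$. On the way from a typical vertex to the root, each step should land on the superstar with probability $0.9$. One then expects about $n10^{-k}$ vertices beyond level $k$, and a height near $\log n/\log10\approx0.434\log n$. Formula (1.1) gives only $0.326\log n$.

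We shall prove that the first answer is right for this value of $p$. The branches hanging from the superstar compete for the record: a few are old and large, and very many are young and small. Formula (1.1) describes the old branches, and these lose when $p$ is large.

### 1.1. The model and its variants

Fix $b\ge0$ and $0\le p<1$, and write $q=1-p$. The tree $G_2$ is a single edge between the superstar $v_0$ and a vertex $v_1$. To pass from $G_n$ to $G_{n+1}$, add a vertex $v_n$. Its parent is $v_0$ with probability $p$. Otherwise its parent is drawn from $v_1,\dots,v_{n-1}$ proportionally to the *weights*

$$1+b\,(\deg(v_i,G_n)-1).$$

The Superstar model is the case $b=1$. The linear variant of [7], with weights $\deg+a$ and $a>-1$, is $b=1/(1+a)$. The uniform variant is $b=0$.

We write $H_n$ for the height of $G_{n+1}$ rooted at $v_0$. The components of $G_{n+1}-v_0$ are called *branches*. The parameter $b$ is fixed throughout.

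### 1.2. Organization of the paper

Section 2 states the results and Section 3 compares them with earlier work. Section 4 builds the tree in continuous time from independent branches and studies the time that one branch needs to reach a given depth. Its main step is an analysis of the Laplace transform of that time. Section 5 deduces the theorems.

## 2. Mathematical results for the height

Let $\beta\in(0,1)$ solve $\beta e^{1+b\beta}=1$, and set

$$p_c=1-\beta,\qquad \kappa_c=\log(1/\beta).$$

For the Superstar model, $\beta=\operatorname{Lam}(1/e)$ and $p_c=0.7215\ldots$. For uniform attachment, $p_c=1-1/e$. Define three functions of $p$ as follows.

| | $c$ | $\kappa$ | $\chi$ |
|---|---|---|---|
| $p<p_c$ | $q/(\beta(1+bq))$ | $\kappa_c$ | $3/2$ |
| $p=p_c$ | $1/\kappa_c$ | $\kappa_c$ | $1/2$ |
| $p>p_c$ | $1/\log(1/q)$ | $\log(1/q)$ | $0$ |

Both $c$ and $\kappa$ are continuous in $p$. The first theorem replaces (1.1) and adds the next order.

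**Theorem 2.1 (Height strong law).** *Let $0<p<1$. Almost surely $H_n/\log n\to c$, and*

$$
\liminf_{n\to\infty}\frac{H_n-c\log n}{\log\log n}=-\frac{\chi}{\kappa},\qquad
\limsup_{n\to\infty}\frac{H_n-c\log n}{\log\log n}=\frac{1-\chi}{\kappa}.
$$

For $b=1$, the constant $c$ equals the one in (1.1) when $p\le p_c$ and is strictly larger when $p>p_c$; see (4.2). Thus (1.1) holds if and only if $p\le p_c$.

The second theorem identifies the distribution. Put

$$m_n=c\log n-\frac{\chi}{\kappa}\log\log n .$$

**Theorem 2.2 (Limit law).** *For each $0\le p<1$ there is a random variable $\Xi_p\in(0,\infty)$ such that*

$$
\sup_{k\in\mathbb Z}\Big|\,\mathbb P(H_n\le k)-\mathbb E\exp\big(-\Xi_p\,e^{-\kappa(k-m_n)}\big)\Big|\longrightarrow0 . \tag{2.1}
$$

*If $p\ge p_c$, then $\Xi_p$ is a constant, and $\Xi_p\to1$ as $p\to1$. If $p<p_c$, then $\Xi_p$ has unbounded support. For every $\varepsilon>0$, the convergence (2.1) is uniform over all $p\in[0,1)$ with $|p-p_c|\ge\varepsilon$.*

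In particular $H_n-m_n$ is tight. Formulas for $\Xi_p$ appear in (5.1), (5.2) and (5.3).

It remains to describe the passage through $p_c$. Let

$$\Psi(\lambda)=e^{\min(\lambda,0)^2/2}\int_0^\infty y\,e^{-(y-\lambda)^2/2}\,dy .$$

This function is positive and continuous, with $\Psi(0)=1$. It satisfies $\Psi(\lambda)\sim\sqrt{2\pi}\,\lambda$ as $\lambda\to\infty$ and $\Psi(\lambda)\sim\lambda^{-2}$ as $\lambda\to-\infty$.

**Theorem 2.3 (Critical window).** *Let $p_n\to p_c$ at any rate, and let $H_n$ be the height in the model with parameter $p_n$. With $c$ and $\kappa$ evaluated at $p_n$, put*

$$
\lambda_n=\frac{p_n-p_c}{\beta}\sqrt{\frac{\log n}{\kappa_c}},\qquad
\widehat m_n=c\log n+\Big(c-\frac{3}{2\kappa}\Big)\log\log n+c\log\Psi(\lambda_n).
$$

*Then*

$$\sup_{k\in\mathbb Z}\Big|\,\mathbb P(H_n\le k)-\exp\big(-\Xi_{p_c}\,e^{-\kappa_c(k-\widehat m_n)}\big)\Big|\longrightarrow0 .$$

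**Remark 2.4.** After passing to subsequences, Theorems 2.2 and 2.3 cover every sequence $p_n\in[0,1)$. The window has width $(\log n)^{-1/2}$. If $|p_n-p_c|=(\log n)^{-r}$ with $0<r<1/2$, the effective value of $\chi$ is $3/2-2r$ below $p_c$ and $r$ above it.

## 3. Related results and questions

### 3.1. The earlier height theorem

The problem with (1.1) arises at the end of the proof of [7, Lemma 5.16]. There a bound proportional to $e^{-\theta_\varepsilon s}$, with $\theta_\varepsilon=q+q/((1-\varepsilon)\beta)$ in our notation, is integrated against the mean rate at which branches are created.

That rate is taken to be $pe^{qs}$, which is the contribution of a single vertex. By [7, Proposition 5.4], the rate for the whole population is $pe^{(1+q)s}$. With this rate, the integral stays bounded for every $\varepsilon>0$ exactly when $q\ge\beta$. The degree theorems of [7] do not use this lemma, and all the values of $p$ fitted there to Twitter data lie below $p_c$.

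### 3.2. Trees without a superstar

Pittel [16] found the first order of the height of uniform and preferential attachment trees, using Kingman's theorem on first birth times [11]. The $\log\log n$ term and tightness are due to Addario-Berry and Ford [1] for uniform attachment. Pain and Sénizergues [15] obtained them for weighted recursive trees and for preferential attachment with additive fitnesses. Drmota [10] studied the height distribution of increasing trees by analytic methods.

These results correspond to the regime $\chi=3/2$. Our distributional theorem includes $p=0$, but our concern is $p>0$, where we know of no result on the height beyond (1.1).

### 3.3. Branching random walks and anomalous spreading

We rely on Aïdékon's theorem on the minimum of a branching random walk [2], and on an almost sure result of Aïdékon and Shi [3]. Both are stated in Theorem 4.2. Decomposing a growing tree into independent subpopulations is standard in work on percolation; see, for example, [4].

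The transition is analogous to anomalous spreading in reducible two-type branching Brownian motion, studied by Belloum and Mallein [5]. For that process Ma and Ren found the coefficients $3/2,1/2,0$ [13], and also the interpolating coefficients of Remark 2.4 [14]. Their results do not apply to the present tree, where the branches themselves drive the creation of new branches and the process is stopped at a given size.

Section 4.4 takes the Laplace transform of a nonlinear front equation and examines its singularity. This idea comes from work of Berestycki, Brunet and Derrida [6] on the Fisher–KPP equation; see also [8]. For fixed $p$, the resulting estimates are closely related to the deviation estimates of Luo [12] and of Chataignier and Luo [9], which we do not use.

### 3.4. Questions

Our proofs use linearity of the weights, both for the growth of the population and for the recursion (4.4). It would be interesting to treat sublinear weights. We have also not addressed the moments of $H_n-m_n$.

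## 4. Analysis of the branches in continuous time

Set

$$\rho=p/q,\qquad \alpha=b+1/q,\qquad \theta=b+1/\beta .$$

Then $\alpha-\theta$ has the sign of $p-p_c$. Moreover $\theta\beta=\kappa_c$, and $c=1/(\alpha\beta)$ for $p\le p_c$. Hence

$$\nu:=\frac1{c\kappa}=\min\{1,\alpha/\theta\}. \tag{4.1}$$

We shall also need

$$I:=\alpha\beta-\log(1/q)=\frac\beta q-1-\log\frac\beta q\ \ge0, \tag{4.2}$$

which vanishes only at $p=p_c$. The letter $C$ denotes positive finite constants that may change from line to line.

### 4.1. A construction from independent branches

Let $\mathcal C$ be the branching process, started from one individual, in which an individual with $j$ children gives birth at rate $1+bj$. Take independent copies $\mathcal C_1,\mathcal C_2,\dots$, and let $w_i(t)$ be the total birth rate of $\mathcal C_i$ at age $t$. Take also independent mean one exponential variables $E_1,E_2,\dots$.

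Define $s_1=0$, and define $s_{i+1}$ by

$$\rho\int_{s_i}^{s_{i+1}}\sum_{j\le i}w_j(t-s_j)\,dt=E_i .$$

If $p=0$, set $s_i=\infty$ for $i\ge2$. At time $s_i$, join the ancestor of $\mathcal C_i$ to $v_0$ and let $\mathcal C_i$ start to grow.

In the resulting Markov process, each nonsuperstar vertex gains children at a rate equal to its weight. The superstar gains children at rate $\rho Y(t)$, where $Y(t)$ is the total weight. Since $\rho/(1+\rho)=p$, the jump chain is the model of Section 1.1. The total rate is at most linear in the size, so there is no explosion. This construction places all values of $p$ on one probability space, and the $\mathcal C_i$ do not depend on $p$.

Let $\tau_n$ be the birth time of $v_n$. Let $T_k$ be the first birth time in generation $k$ of $\mathcal C$, so that $T_0=0$. Write $T_k^{(i)}$ for its copy in $\mathcal C_i$. For $k\ge0$,

$$H_n>k\quad\Longleftrightarrow\quad \operatorname{Bir}(k):=\min_i\big(s_i+T_k^{(i)}\big)\le\tau_n . \tag{4.3}$$

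### 4.2. Elementary properties of the birth times

The times $s_i$ and $\tau_n$ depend on the branches. The next lemma shows that their differences are nevertheless nearly deterministic.

**Lemma 4.1 (Birth time asymptotics).** *There are random variables $W=W_p\in(0,\infty)$ with the following properties.*

(a) *As $m\to\infty$, $\sup_{n\ge m}|\alpha\tau_n-\log(n/W)|\to0$ almost surely, and in probability uniformly in $p\in[0,1)$.*

(b) *For $p>0$, $\sup_{i\ge m}|\alpha s_i-\log(i/(pW))|\to0$ almost surely, and in probability uniformly for $p$ bounded away from $0$.*

(c) *The family $(\log W_p)_{0\le p<1}$ is tight and is continuous in probability. Each $W_p$ has finite moments of all positive orders.*

*Proof.* The process $Y$ jumps by $1$ at rate $\rho Y$ and by $1+b$ at rate $Y$. Since $\rho+1+b=\alpha$, the process $M(t)=e^{-\alpha t}Y(t)$ is a martingale. Its predictable quadratic variation has density

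$$(\rho+(1+b)^2)\,e^{-\alpha t}M(t)\le(1+b)\,\alpha e^{-\alpha t}M(t).$$

If $Y$ starts from $y$, the variance of $M(\infty)$ is therefore at most $(1+b)y$. Since $Y(\tau_m)\ge m$, the strong Markov property and Doob's inequality give

$$\mathbb E\sup_{t\ge\tau_m}\Big(\frac{M(t)}{M(\tau_m)}-1\Big)^2\le\frac{4(1+b)}m .$$

In particular $M(\infty)>0$ almost surely.

Let $R_n$ be the number of branches at time $\tau_n$. Then $Y(\tau_n)=n+b(n-R_n)$, and $R_n-1$ is binomial with parameters $n-1$ and $p$. By Hoeffding's inequality, $\sup_{n\ge m}|R_n/n-p|\to0$ almost surely, and in probability uniformly in $p$. This proves (a) with $W=M(\infty)/(1+bq)$. Part (b) follows because $s_i=\tau_{n_i}$, where $n_i\ge i$ and $R_{n_i}=i$.

For (c), the jump rate at size $j$ is at least $j/q$. Thus $\mathbb E(\alpha\tau_m)\le\alpha qm\le(1+b)m$, and tightness follows from (a).

By induction, each $s_i$ is a continuous function of $p$ with values in $[0,\infty]$. The same holds for $\tau_m$, which is an order statistic of the birth times of the first $m$ individuals in each of the first $m$ branches. The uniformity in (a) then gives continuity of $\log W_p$ in probability.

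Finally, for fixed $p$ and integers $r\ge2$, we have $\frac{d}{dt}\mathbb EY^r\le r\alpha\,\mathbb EY^r+C\,\mathbb EY^{r-1}$. Induction on $r$ gives $\sup_t\mathbb EM(t)^r<\infty$. ∎

### 4.3. First birth times in a single branch

Let $\Gamma$ be a gamma variable with mean $1$ and variance $b$, with $\Gamma=1$ if $b=0$. The ages at which an individual of $\mathcal C$ gives birth form a Poisson process with random intensity $\Gamma e^{bt}dt$. Indeed, given $j$ points of this process in $[0,t]$, the conditional mean of $\Gamma e^{bt}$ is $1+bj$.

Define

$$F_k(t)=\mathbb P(T_k\le t),\qquad \mathcal KF(t)=\int_0^\infty e^{bs}F(t-s)\,ds,\qquad f(u)=1-\mathbb Ee^{-\Gamma u}.$$

Conditioning on the first generation gives

$$F_k=f(\mathcal KF_{k-1}),\qquad F_0=\mathbf 1_{[0,\infty)}. \tag{4.4}$$

The map $f$ is a homeomorphism from $[0,\infty)$ to $[0,1)$, and

$$0\le u-f(u)\le\min\{u,\ (1+b)u^2/2\}. \tag{4.5}$$

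We use the following known results. They are [2, Theorem 1.1, Proposition 1.3 and Corollary 3.5], in the arXiv numbering, and [3, Section 6]. The martingale limits are recalled in both papers. The last moment assumption below is stronger than those papers require.

**Theorem 4.2 (Aïdékon; Aïdékon and Shi).** *Let $(V(v))$ be a nonlattice branching random walk that survives almost surely, with mean offspring number in $(1,\infty]$. Infinitely many children are allowed. Suppose that, with sums over the first generation,*

$$\mathbb E\sum e^{-V}=1,\quad \mathbb E\sum Ve^{-V}=0,\quad \mathbb E\sum V^2e^{-V}<\infty,\quad \mathbb E\Big(\sum(1+V_+)e^{-V}\Big)^2<\infty .$$

*Then almost surely $\sum_{|v|=k}e^{-V(v)}\to0$ and $\sum_{|v|=k}V(v)e^{-V(v)}\to D_\infty\in(0,\infty)$. For $V_k^*=\min_{|v|=k}V(v)$ and some $C^*\in(0,\infty)$, the following hold.*

(a) *$\mathbb P(V^*_k\le\frac32\log k+z)\to1-\mathbb E\exp(-C^*D_\infty e^z)$ for each $z\in\mathbb R$. This limit is asymptotic to $C^*|z|e^{z}$ as $z\to-\infty$.*

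(b) *$\mathbb P(V^*_k\le\frac32\log k-z)\le C(1+z)e^{-z}$ for all $k\ge1$ and $z\ge0$.*

(c) *$\liminf_k V_k^*/\log k=1/2$ almost surely.*

Let $\sigma_v$ be the birth time of $v\in\mathcal C$, and take $V(v)=\theta(\sigma_v-\beta|v|)$. The identity

$$e^{-\theta(t-\beta)}e^{bt}=\beta^{-1}e^{-t/\beta}$$

verifies the first three moment conditions. The fourth follows from the Poisson representation, since $\mathbb E\Gamma^2<\infty$ and $\theta>b$.

Put $D=C^*D_\infty$, and let $D_i$ be its copy in $\mathcal C_i$. Put $t_0=0$ and $t_k=\beta k+\frac3{2\theta}\log k$ for $k\ge1$. Theorem 4.2 gives

$$F_k(t_k+x)\to\omega(x):=1-\mathbb E\exp(-De^{\theta x}), \tag{4.6}$$

$$\omega(-x)\sim C^*\theta xe^{-\theta x}\qquad(x\to\infty). \tag{4.7}$$

The convergence in (4.6) is uniform because $\omega$ is a continuous distribution function. Also, for each $0<\vartheta<\theta$,

$$F_k(t_k+x)\le C_\vartheta\, e^{\vartheta x}\qquad(k\ge0,\ x\in\mathbb R). \tag{4.8}$$

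Because the times in (4.3) are random, we need the following form of (4.6).

**Lemma 4.3 (Random thresholds).** *Fix $m$ and let $k_n\to\infty$. Suppose that $\xi_{i,n}\to\xi_i\in[-\infty,\infty)$ in probability for each $i\le m$. These variables may depend on the branches. Then*

$$\mathbb P\big(T^{(i)}_{k_n}>t_{k_n}+\xi_{i,n}\text{ for all }i\le m\big)\to\mathbb E\exp\Big(-\sum_{i\le m}D_ie^{\theta\xi_i}\Big).$$

*Proof.* Let $\mathcal F_r$ be generated by the first $r$ generations of $\mathcal C$. As $k\to\infty$,

$$\mathbb P(T_k>t_k+x\mid\mathcal F_r)=\prod_{|v|=r}\big(1-F_{k-r}(t_k+x-\sigma_v)\big)\longrightarrow\prod_{|v|=r}\big(1-\omega(x-V(v)/\theta)\big).$$

The passage to the limit is justified by (4.8) with $\vartheta>b$, since $\sum_{|v|=r}e^{-\vartheta\sigma_v}$ has finite mean. As $r\to\infty$, the last product tends almost surely to $\exp(-De^{\theta x})$, by (4.7) and the two martingale limits. Hence

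$$\mathbb E[Z;\,T_k>t_k+x]\to\mathbb E[Z\exp(-De^{\theta x})]$$

for bounded $Z$ measurable with respect to some $\mathcal F_r$. By approximation in $L^1$, this holds for every integrable function $Z$ of $\mathcal C$.

Independence and a further approximation by sums of products show that $(T_k^{(i)}-t_k)_{i\le m}$ converges stably. Its limit has conditionally independent coordinates with the continuous survival functions $\exp(-D_ie^{\theta x})$. Stable convergence holds jointly with any variables that converge in probability, and the lemma follows. ∎

### 4.4. Laplace transforms of the first birth times

The combined effect of the young branches is governed by

$$L_k=\mathbb Ee^{-\alpha T_k}=\alpha\int_{\mathbb R} e^{-\alpha t}F_k(t)\,dt,\qquad \ell_k=q^{-k}L_k .$$

For fixed $p<p_c$, dominated convergence with (4.6) and (4.8) gives

$$L_k\sim\Omega(\alpha)\,e^{-\alpha t_k},\qquad \Omega(\alpha)=\alpha\int_{\mathbb R} e^{-\alpha x}\omega(x)\,dx\in(0,\infty). \tag{4.9}$$

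For $p\ge p_c$ this integral diverges, and we use the recursion instead. Put $u_j=\mathcal KF_{j-1}$ and $g_j=u_j-F_j\ge0$. The operator $\mathcal K$ multiplies the Laplace transform at $\alpha$ by $1/(\alpha-b)=q$. Therefore

$$\ell_{j-1}-\ell_j=q^{-j}\alpha\int_{\mathbb R} e^{-\alpha t}g_j(t)\,dt . \tag{4.10}$$

So $\ell_k$ decreases from $\ell_0=1$ to a limit $\ell_\infty=\ell_\infty(q)$.

The next bound yields both the positivity of this limit above $p_c$ and the upper fluctuations in Theorem 2.1.

**Lemma 4.4 (Running maximum).** *Fix $p\ge p_c$. For all large $K$,*

$$\mathbb E\max_{0\le k\le K}q^{-k}e^{-\alpha T_k}\ge C^{-1}K^{1-\chi}.$$

*Proof.* Let $a=\alpha^{-1}\log(1/q)$ and

$$h_K(t)=e^{-\alpha t}\,\mathbb P\Big(\min_{0\le k\le K}(T_k-ak)\le t\Big).$$

The expectation to be bounded equals $\alpha\int_{\mathbb R}h_K$. We have $h_K(t)=e^{-\alpha t}$ for $t\ge0$, and $h_0(t)=0$ for $t<0$.

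Under $\mathbb P_t$, let $(S_j)$ be a random walk from $t$ with steps distributed as $a-qE_1$. Conditioning on the first generation, as in (4.4), gives

$$h_{K+1}(t)=e^{-\alpha t}f\big(e^{\alpha t}\,\mathbb E_th_K(S_1)\big),\qquad t<0 .$$

Since $f(u)\le u$, induction gives $h_K\le1$. By (4.5) and the positivity of $f$ on $(0,1]$, we have $f(u)\ge ue^{-Cu}$ on $[0,1]$. Hence

$$h_{K+1}(t)\ge\exp(-Ce^{\alpha t})\,\mathbb E_th_K(S_1),\qquad t<0.$$

Iterate this inequality up to $\zeta=\min\{j:S_j\ge0\}$. Since $S_\zeta\le a$ and $e^{-\alpha a}=q$, we obtain

$$h_K(t)\ge q\,\mathbb E_t\big[e^{-C\Sigma};\,\zeta\le K\big],\qquad \Sigma=\sum_{j<\zeta}e^{\alpha S_j}. \tag{4.11}$$

The mean step is $a-q=(\log(1/q)-1-bq)/\alpha$. It is zero at $p_c$ and positive above $p_c$. By Jensen's inequality, $\mu:=\mathbb Ee^{\alpha(S_1-S_0)}>1$. For every $N$,

$$(\mu-1)\,\mathbb E_t\sum_{j<\zeta\wedge N}e^{\alpha S_j}=\mathbb E_te^{\alpha S_{\zeta\wedge N}}-e^{\alpha t}\le 1/q .$$

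Thus $\mathbb E_t\Sigma$ is bounded uniformly in $t<0$.

Use the central limit theorem if $p=p_c$, and the law of large numbers if $p>p_c$. For large $K$ and $-C^{-1}K^{1-\chi}\le t<0$, they give $\mathbb P_t(\zeta\le K)\ge\mathbb P_t(S_K\ge0)\ge1/3$. By (4.11) and Markov's inequality for $\Sigma$, the function $h_K$ is bounded below on this interval by a positive constant independent of $K$. ∎

**Proposition 4.5 (Above the critical point).** *On $0<q<\beta$, the convergence $\ell_k\to\ell_\infty$ is locally uniform, and $\ell_\infty$ is continuous and positive. Moreover $\ell_\infty(q)\to1$ as $q\to0$.*

*Proof.* Lemma 4.4 gives $\sum_{k\le K}\ell_k\ge K/C$, so $\ell_\infty>0$.

For $\vartheta>b$, the inequality $F_j\le u_j$ gives by induction

$$\vartheta\int e^{-\vartheta t}u_j(t)\,dt\le(\vartheta-b)^{-j}.$$

Since $u_j$ is nondecreasing, also $e^{-\vartheta t}u_j(t)\le(\vartheta-b)^{-j}$ for all $t$.

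Take $1<\gamma\le2$ with $\vartheta=\alpha/\gamma>b$. By (4.5), $g_j\le(1+b)u_j^\gamma$. Inserting these bounds in (4.10) gives

$$0\le\ell_{j-1}-\ell_j\le2(1+b)\,r^j,\qquad r=q^{-1}(\alpha/\gamma-b)^{-\gamma}.$$

At $\gamma=1$ we have $r=1$ and $\partial_\gamma\log r=\log q+1+bq<0$. So $r<1$ for some $\gamma>1$, locally uniformly in $q$. This proves local uniform convergence and continuity. With $\gamma=2$ we have $r\sim4q$ as $q\to0$, which proves the last assertion. ∎

Near $p_c$ we use the parameter

$$\delta=\operatorname{sgn}(p-p_c)\sqrt{2I}.$$

By (4.2), $\delta\sim\beta(\alpha-\theta)\sim(p-p_c)/\beta$ as $p\to p_c$.

**Proposition 4.6 (Near the critical point).** *As $k\to\infty$ and $p\to p_c$ jointly, with $p=p_c$ allowed,*

$$L_k\sim C^*\kappa_c^2\;e^{-k/c}\,k^{1-3\nu/2}\,\Psi(\delta\sqrt k).$$

*Proof.* *Step 1: the increments.* Put $\eta=\frac32(\alpha/\theta-1)$, so that $\eta=O(|\delta|)$. Substituting $t=t_j+x$ in (4.10) gives

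$$\ell_{j-1}-\ell_j=e^{-Ij}j^{-3/2-\eta}A_j(\alpha),\qquad A_j(\alpha)=\alpha\int_{\mathbb R} e^{-\alpha x}g_j(t_j+x)\,dx . \tag{4.12}$$

Fix $\vartheta$ with $\max(b,\theta/2)<\vartheta<\theta$. Since $t_j-t_{j-1}$ is bounded, (4.8) gives $u_j(t_j+x)\le Ce^{\vartheta x}$. By (4.5),

$$g_j(t_j+x)\le C\min\{e^{\vartheta x},e^{2\vartheta x}\}.$$

Also $g_j=f^{-1}(F_j)-F_j$, so $g_j(t_j+x)$ converges pointwise by (4.6).

Now $\vartheta<\theta<2\vartheta$. Hence, on a neighborhood of $\theta$, the functions $A_j$ converge uniformly to a continuous function $A$, and $A_j$ and $A_j'$ are bounded uniformly in $j$.

For fixed $\alpha<\theta$ in this neighborhood, (4.9) reads $\ell_k\sim\Omega(\alpha)e^{-Ik}k^{-3/2-\eta}$. Thus $\ell_\infty=0$ there, and comparison with (4.12) gives $A(\alpha)=(e^I-1)\Omega(\alpha)$.

As $\alpha\uparrow\theta$, (4.7) gives $\Omega(\alpha)\sim C^*\theta^2/(\theta-\alpha)^2$, while $I\sim\beta^2(\theta-\alpha)^2/2$. Therefore

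$$A_*:=A(\theta)=C^*\kappa_c^2/2 .$$

*Step 2: the limit $\ell_\infty$.* Summing (4.12) gives $\ell_\infty=\psi(\alpha)+J$, where

$$\psi(\alpha)=1-\sum_{j\ge1}j^{-3\alpha/(2\theta)}A_j(\alpha),\qquad J=\sum_{j\ge1}(1-e^{-Ij})\,j^{-3/2-\eta}A_j(\alpha).$$

By Step 1, $\psi$ is continuously differentiable near $\theta$. The quantity $I^{-1/2-\eta}J$ is a Riemann sum of mesh $I$. Since $\eta\log I\to0$, dominated convergence gives, as $\delta\to0$ with $\delta\neq0$,

$$J\sim A_*\sqrt I\int_0^\infty(1-e^{-x})x^{-3/2}dx=\sqrt{2\pi}\,A_*|\delta| .$$

For $\delta<0$ we know that $\ell_\infty=0$, so $\psi(\alpha)=-J\sim\sqrt{2\pi}A_*\delta$. Thus $\psi(\theta)=0$. Since $\psi$ is differentiable at $\theta$, the relation $\psi(\alpha)\sim\sqrt{2\pi}A_*\delta$ also holds for $\delta>0$. We conclude that

$$\ell_\infty=0\quad(\delta\le0),\qquad \ell_\infty\sim2\sqrt{2\pi}\,A_*\delta\quad(\delta\downarrow0). \tag{4.13}$$

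*Step 3: the remainder.* Put $\lambda=\delta\sqrt k$, so that $Ik=\lambda^2/2$. Let

$$\varphi(\lambda)=\int_0^\infty ye^{-(y-\lambda)^2/2}dy=e^{-\lambda^2/2}+\lambda\int_{-\infty}^\lambda e^{-y^2/2}dy .$$

By (4.12),

$$\ell_k-\ell_\infty\sim A_*k^{-1/2-\eta}\int_1^\infty e^{-\lambda^2x/2}x^{-3/2-\eta}dx\sim2A_*k^{-1/2-\eta}\varphi(-|\lambda|). \tag{4.14}$$

The first equivalence holds because $e^{-Ix}x^{-3/2-\eta}$ varies by a factor $1+o(1)$ on unit intervals in $[k,\infty)$.

For the second, consider the probability density proportional to $e^{-\lambda^2x/2}x^{-3/2}$ on $[1,\infty)$. It is stochastically dominated by the one with $\lambda=0$. The mean of $x^{-\eta}$ under it therefore tends to $1$ uniformly in $\lambda$. With $\eta=0$, integration by parts evaluates the integral as $2\varphi(-|\lambda|)$.

Suppose that $\delta\le0$. Then $\varphi(\lambda)=e^{-Ik}\Psi(\lambda)$, $q^ke^{-Ik}=e^{-k/c}$ and $-\frac12-\eta=1-\frac32\nu$. The proposition follows from (4.13) and (4.14).

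Suppose that $\delta>0$. The same two formulas give

$$\ell_k\sim2A_*k^{-1/2}\big(\sqrt{2\pi}\,\lambda+k^{-\eta}\varphi(-\lambda)\big).$$

Here $k^{-\eta}\le1$ may be replaced by $1$. Indeed, it tends to $1$ when $\delta\le k^{-1/4}$, and otherwise $\lambda\to\infty$ and the second term is negligible. Finally, $\sqrt{2\pi}\lambda+\varphi(-\lambda)=\Psi(\lambda)$, $q^k=e^{-k/c}$ and $\nu=1$. ∎

## 5. Proofs of the main results

Write $U_k=e^{-\alpha T_k}$, and $U_k^{(i)}$ for its copy in $\mathcal C_i$. In Sections 5.1–5.4, both $p$ and $k$ depend on $n$. It suffices to prove each distributional approximation along an arbitrary sequence of parameters, and we may pass to subsequences freely.

### 5.1. A Poisson approximation

**Proposition 5.1.** *Suppose that $p$ is bounded away from $0$, that $k\ge0$, and that $pnL_k\to x\in[0,\infty]$. If $x<\infty$, suppose also that $nU_k\to0$ in probability. Then $\mathbb P(H_n\le k)\to e^{-x}$.*

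*Proof.* Fix $\varepsilon>0$. By Lemma 4.1 there is an $m$, independent of $p$, such that with probability at least $1-\varepsilon$,

$$|\alpha(\tau_n-s_i)-\log(pn/i)|\le\varepsilon\qquad\text{for all }n,i>m .$$

On this event, for $n,i>m$,

$$e^{-\varepsilon}pnU_k^{(i)}\ge i\ \Longrightarrow\ s_i+T_k^{(i)}\le\tau_n\ \Longrightarrow\ e^{\varepsilon}pnU_k^{(i)}\ge i .$$

The events at either end are independent as $i$ varies. For $Z=e^{\pm\varepsilon}pnU_k$, their probabilities satisfy

$$0\le\mathbb EZ-\sum_{i>m}\mathbb P(Z\ge i)\le\mathbb E\min(Z,m+1).$$

If $x=\infty$, the sum tends to infinity, and (4.3) gives $\limsup\mathbb P(H_n\le k)\le\varepsilon$.

If $x<\infty$, then $Z\to0$ in probability. The sum tends to $e^{\pm\varepsilon}x$ and its largest term tends to $0$. Hence

$$\prod_{i>m}\mathbb P(Z<i)\to\exp(-e^{\pm\varepsilon}x).$$

For $i\le m$, the event $s_i+T_k^{(i)}\le\tau_n$ requires $e^{\alpha\tau_n}U_k^{(i)}\ge1$. Its probability tends to $0$, because $e^{\alpha\tau_n}/n$ is tight by Lemma 4.1. Now apply (4.3) and let $\varepsilon\to0$. ∎

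### 5.2. Proof of the limit law above the critical point

For $p>p_c$ define

$$\Xi_p=p\,\ell_\infty(q)=p\lim_{k\to\infty}q^{-k}\,\mathbb Ee^{-\alpha T_k}. \tag{5.1}$$

By Proposition 4.5, $\Xi_p$ is positive and continuous in $p$, and tends to $1$ as $p\to1$. The approximation in (2.1) is $\exp(-\Xi_pnq^k)$.

Let $p$ converge to a point of $(p_c,1]$. For $k\le0$ both terms in (2.1) tend to $0$. So assume that $k\ge1$ and $nq^k\to y\in[0,\infty]$. If $y=\infty$, Proposition 5.1 applies with $x=\infty$.

If $y<\infty$, we may assume either that $k\to\infty$, or that $k$ is constant and $q\to0$. In both cases $\ell_k-\ell_\infty\to0$ by Proposition 4.5, so $pnL_k=\Xi_pnq^k+o(1)$.

It remains to check that $q^{-k}U_k\to0$ in probability. If $k$ is constant, this follows from $T_k>0$ and $\alpha\ge1/q$. If $k\to\infty$, write

$$\log(q^{-k}U_k)=-\alpha k\Big(\frac{T_k}k-\beta+\frac I\alpha\Big).$$

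Here $T_k/k\to\beta$ in probability. The ratio $I/\alpha$ is bounded away from $0$, since it is positive and continuous for $q<\beta$ and tends to $\beta$ as $q\to0$. Proposition 5.1 now proves Theorem 2.2 above $p_c$, including the uniformity. ∎

### 5.3. Proof of the critical window theorem

Define

$$\Xi_{p_c}=p_c\,C^*\kappa_c^{5/2}. \tag{5.2}$$

By monotonicity in $k$, it suffices to treat sequences for which $k-\widehat m_n$ is bounded. Since $\log\Psi(\lambda_n)=O(\log\log n)$, we then have $k\sim\kappa_c^{-1}\log n$ and $\delta\sqrt k=(1+o(1))\lambda_n$.

The continuity, positivity and power asymptotics of $\Psi$ give $\Psi(\delta\sqrt k)\sim\Psi(\lambda_n)$. By Proposition 4.6 and (4.1),

$$pnL_k\sim\Xi_{p_c}\,n\,e^{-k/c}(\log n)^{1-3\nu/2}\,\Psi(\lambda_n)=\Xi_{p_c}e^{-(k-\widehat m_n)/c}\sim\Xi_{p_c}e^{-\kappa_c(k-\widehat m_n)} .$$

By Fatou's lemma, (4.6) and (4.7),

$$\liminf e^{\alpha t_k}L_k\ge\theta\int_{\mathbb R} e^{-\theta x}\omega(x)\,dx=\infty .$$

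Since $nL_k$ is bounded and $T_k-t_k$ is tight, it follows that $nU_k\to0$ in probability. Proposition 5.1 proves Theorem 2.3. Taking $p_n=p_c$, for which $\widehat m_n=m_n$, gives Theorem 2.2 at the critical point. ∎

### 5.4. Proof of the limit law below the critical point

For $p<p_c$ define

$$\Xi_p=c^{-3/2}\,W^{-\theta/\alpha}\sum_{i\ge1}e^{-\theta s_i}D_i . \tag{5.3}$$

We first check the properties of this variable. By (4.6) and (4.7),

$$1-\mathbb Ee^{-D/z}\sim C^*z^{-1}\log z\qquad(z\to\infty).$$

Thus $\mathbb ED=\infty$, while $\mathbb ED^\gamma<\infty$ for $0<\gamma<1$. Taking a moment of order $\gamma\in(1/r,1)$ shows that $\sum_i i^{-r}D_i<\infty$ almost surely for each $r>1$.

Since $s_i\ge\tau_i$, Lemma 4.1(a) gives

$$W^{-\theta/\alpha}e^{-\theta s_i}\le(2/i)^{\theta/\alpha}\qquad\text{for all }i>m,$$

with probability tending to $1$ as $m\to\infty$, uniformly in $p$. So the series (5.3) converges almost surely, and in probability uniformly on compact subsets of $[0,p_c)$. Its terms are continuous in probability as functions of $p$, and hence so is $\Xi_p$.

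Clearly $\Xi_p>0$. Moreover $D_1\le c^{3/2}W^{\theta/\alpha}\Xi_p$. Since $W$ has all moments and $\mathbb ED_1=\infty$, the variable $\Xi_p$ is unbounded.

Now let $p_n\to p\in[0,p_c)$. By monotonicity in $k$ and the continuity just proved, it suffices to show that

$$\mathbb P(H_n\le k)\to\mathbb E\exp(-\Xi_pe^{-\kappa_cy})\qquad\text{whenever }k-m_n\to y\in\mathbb R .$$

Write $\alpha_n=\alpha(p_n)$. Using $c=1/(\alpha\beta)$ and $\kappa_c=\theta\beta$, we find

$$\alpha_n^{-1}\log n-t_k\to-\beta y-\frac3{2\theta}\log c . \tag{5.4}$$

By Lemma 4.1, for each fixed $i$ the variable $\tau_n-s_i-t_k$, computed at $p_n$, converges in probability to

$$\xi_i=-\beta y-\frac3{2\theta}\log c-\frac1\alpha\log W-s_i,$$

computed at $p$. Lemma 4.3 therefore gives

$$\mathbb P\big(s_i+T_k^{(i)}>\tau_n\text{ for all }i\le m\big)\to\mathbb E\exp\Big(-e^{-\kappa_cy}c^{-3/2}W^{-\theta/\alpha}\sum_{i\le m}e^{-\theta s_i}D_i\Big).$$

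For the remaining branches, choose $\vartheta\in(\alpha(p),\theta)$. Use $s_i\ge\tau_i$, Lemma 4.1(a), (4.8) and (5.4). For large $n$ they give

$$\mathbb P\big(s_i+T_k^{(i)}\le\tau_n\text{ for some }i>m\big)\le\varepsilon_m+\sum_{i>m}F_k\Big(\frac{\log(2n/i)}{\alpha_n}\Big)\le\varepsilon_m+C\sum_{i>m}i^{-\vartheta/\alpha_n},$$

where $\varepsilon_m\to0$ does not depend on $n$. Let $n\to\infty$ and then $m\to\infty$. In view of (4.3), this finishes the proof of Theorem 2.2. ∎

### 5.5. Proof of the height strong law

Fix $0<p<1$. By (4.9) and Propositions 4.5 and 4.6, in all three regimes

$$\log L_k=-k/c-\chi\nu\log k+O(1). \tag{5.5}$$

Let $Q_k=\sup_iU_k^{(i)}/i$. By Lemma 4.1(b), $\sup_i|\alpha s_i-\log i|<\infty$ almost surely. Hence

$$\alpha\operatorname{Bir}(k)=-\log Q_k+O(1)\qquad\text{a.s.} \tag{5.6}$$

We claim that almost surely

$$\liminf_{k\to\infty}\frac{\log(Q_k/L_k)}{\log k}\ge0,\qquad \limsup_{k\to\infty}\frac{\log(Q_k/L_k)}{\log k}=\nu . \tag{5.7}$$

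Fix $0<\varepsilon<1/2$.

*The lower limit.* By independence of the branches,

$$\mathbb P(Q_k<k^{-\varepsilon}L_k)\le\exp\Big(-\sum_{i\ge1}\mathbb P(k^\varepsilon U_k/L_k\ge i)\Big)\le e^{1-k^\varepsilon}.$$

This is summable in $k$, so the Borel–Cantelli lemma gives the first claim.

*Upper bound on the upper limit.* For $z\ge1$,

$$\mathbb P(Q_k>zL_k)\le\sum_{i\ge1}\mathbb P(U_k\ge izL_k)\le1/z .$$

If $p<p_c$, then (4.8) and (4.9) bound the same sum by $Cz^{-\vartheta/\alpha}$, for any $\vartheta\in(\alpha,\theta)$. Take $z=k^{\nu+\varepsilon}$, with $\vartheta$ close to $\theta$ when $p<p_c$. In each regime the resulting bound is summable in $k$.

*Lower bound on the upper limit.* If $p<p_c$, it follows from $Q_k\ge U_k^{(1)}$, Theorem 4.2(c) and (4.9).

If $p\ge p_c$, then $\nu=1$. Put $Z=\sup_{k\ge1}k^{\varepsilon-1}U_k/L_k$. Since $\chi+\varepsilon<1$, (5.5) gives, for every $K$,

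$$Z\ge C^{-1}K^{\chi+\varepsilon-1}\max_{1\le k\le K}q^{-k}U_k .$$

Lemma 4.4 now implies $\mathbb EZ=\infty$. By the second Borel–Cantelli lemma, the independent copies $Z^{(i)}$ satisfy $\sup_iZ^{(i)}/i=\infty$ almost surely. Exchanging the two suprema gives $\sup_kk^{\varepsilon-1}Q_k/L_k=\infty$. Each $Q_k$ is at most $1$, so $Q_k\ge k^{1-\varepsilon}L_k$ infinitely often. This proves (5.7).

By (5.5)–(5.7) and $c\nu=1/\kappa$, we may write

$$c\,\alpha\operatorname{Bir}(k)=k+\frac{\Theta_k}{\kappa}\log k,\qquad \liminf_k\Theta_k=\chi-1,\quad \limsup_k\Theta_k\le\chi .$$

By (4.3), $\operatorname{Bir}(H_n-1)\le\tau_n<\operatorname{Bir}(H_n)$. Since $\alpha\tau_n=\log n+O(1)$ almost surely, we get $H_n\sim c\log n$, and then

$$-\frac{\Theta_{H_n}}\kappa+o(1)\le\frac{H_n-c\log n}{\log\log n}\le-\frac{\Theta_{H_n-1}}\kappa+o(1).$$

For each $k$ there is an $n$ with $\tau_n=\operatorname{Bir}(k)$. For this $n$ we have $H_n=k+1$, and the right-hand inequality is an equality up to $o(1)$. So the upper limit in Theorem 2.1 equals $(1-\chi)/\kappa$, and the lower limit is at least $-\chi/\kappa$.

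Finally, Theorem 2.2 shows that $(H_n-c\log n)/\log\log n\to-\chi/\kappa$ in probability, and hence almost surely along a subsequence. The lower limit therefore equals $-\chi/\kappa$. ∎
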